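# Second-order 1/N expansion for the transition temperature of the BCS-BEC crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the superfluid transition line of a resonant Fermi gas with $N$ flavours through second order in $1/N$. This is the lowest order that contains both particle-hole screening and critical fluctuations. The line follows from two explicit equations, built from loop integrals and two known constants of the three-dimensional O(2) model. Their relative error is $O(N^{-2})$ uniformly from the BCS to the BEC limit, and $O(N^{-3}\ln N)$ at fixed coupling. The expansion is not a power series: at unitarity,
$$T_F/T_c=2.014+5.317/N-6.27\,(\ln N)/N^2+O(N^{-2}).$$
We also obtain the position and height of the maximum of $T_c$. For the physical two-component gas, the same equations are exact through second order in the width of a narrow resonance. The non-logarithmic second-order constant is reduced to integrals but is not evaluated numerically.

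**Keywords:** BCS-BEC crossover, 1/N expansion, critical fluctuations

## 1. Introduction

An approximation to a strongly interacting system is most useful when the size of the neglected terms is known. This is difficult to arrange for an entire phase boundary, because different fluctuations dominate in different parts of it. Near a continuous transition, moreover, the long-wavelength modes are strongly coupled however weak the microscopic interaction is.

The BCS-BEC crossover shows both difficulties. A Feshbach resonance tunes the scattering length $a$ of a Fermi gas from weak attraction, through the unitary point $1/a=0$, to a gas of dimers. On the BCS side, particle-hole fluctuations lower the transition temperature $T_c$ by a factor $(4e)^{1/3}$ (Gorkov & Melik-Barkhudarov 1961). On the BEC side, critical fluctuations raise it above the ideal-gas value (Baym *et al.* 1999). The two limits are now known beyond these leading effects (Beane *et al.* 2024, for the gap; Arnold *et al.* 2001). At unitarity, simulation gives $T_c/T_F=0.152(7)$ (Burovski *et al.* 2006) and experiment gives $0.167(13)$ (Ku *et al.* 2012).

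Descriptions of the whole curve go back to Nozières & Schmitt-Rink (1985) and Sá de Melo *et al.* (1993). The functional renormalization group calculation reviewed by Scherer *et al.* (2010) includes both kinds of fluctuation. It finds $T_c/T_F=0.248$ at unitarity and a maximum of about $0.31$. Later diagrammatic schemes (Pisani *et al.* 2018; Zhang *et al.* 2026) come closer to the measured value, and the latter finds a maximum of $0.221$. These truncations have no small parameter in the strongly interacting regime.

The expansion in the inverse number of flavours does have one. It has been carried to first order by Nikolić & Sachdev (2007), Veillette *et al.* (2007) and Abuki & Brauner (2008). At that order it contains neither screening nor critical fluctuations. Abuki & Brauner also found that it misses the BEC limit and produces no maximum.

Here we go to second order and remove these defects. We adapt the matching method that Arnold *et al.* (2001) used for the dilute Bose gas, and we keep the density constraint unexpanded. Sections 2 and 3 set up the model. Section 4 derives the transition line, Eqs. (4.7) and (4.10). Section 5 treats the two limits and the error, and Section 6 gives the results in closed form. As usual in effective field theory, all error orders are obtained by power counting and are not rigorous bounds.

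## 2. Microscopic model and the 1/N expansion

We set $\hbar=k_B=2M=1$, where $M$ is the atomic mass. The action for $N$ flavours of two-component fermions is

$$S=\int_{\tau,\vec x}\Big\{\sum_{i=1}^N\psi_i^\dagger(\partial_\tau-\nabla^2-\mu)\psi_i+N\Delta^*\Big[\frac{R^*}{16\pi}\Big(\partial_\tau-\frac{\nabla^2}{2}-2\mu\Big)-\frac1{8\pi a}\Big]\Delta-\Big(\Delta^*\sum_{i=1}^N\psi_{i1}\psi_{i2}+\text{h.c.}\Big)\Big\}.\tag{2.1}$$

For $N=1$, $\Delta=h\phi$ and $R^*=16\pi/h^2$, this is the two-channel model of Scherer *et al.* (2010). A broad resonance has $R^*=0$. The total density is $n=Nk_F^3/3\pi^2$, and $T_F=k_F^2$.

We use dimensional regularization in $d=3-\epsilon$, with equal-time lines normal ordered. No further ultraviolet counterterm is needed (Nikolić & Sachdev 2007). We write $P=(\Omega,\vec p)$ and $\sum_P=T\sum_\Omega\int d^dp/(2\pi)^d$. The fermion propagator is $G(K)=(-i\omega+k^2-\mu)^{-1}$.

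Integrating out the fermions gives $N$ times the free-fermion term, plus

$$S[\Delta]=N\Big\{\Delta^*\Gamma\Delta+\frac14V_4\,\Delta^{*2}\Delta^2+\frac1{36}V_6\,\Delta^{*3}\Delta^3+\dots\Big\},\tag{2.2}$$

where momentum sums are implied. The quadratic kernel is

$$\Gamma(P)=-\frac1{8\pi a}+\frac{R^*}{16\pi}\Big(\frac{p^2}2-2\mu-i\Omega\Big)-\Pi(P),\qquad \Pi(P)=\sum_KG(K)G(P-K).\tag{2.3}$$

The vertices follow from expanding the fermion determinant:

$$V_{2j}(P_1,\dots,P_j;P_1',\dots,P_j')=\frac{(-1)^j}{j}\sum_{\pi,\pi'}\sum_{K_1}\prod_{i=1}^jG(K_i)\,G(P_{\pi i}-K_i).\tag{2.4}$$

Here $\pi,\pi'$ run over permutations and $K_{i+1}=K_i-P_{\pi i}+P'_{\pi'i}$. In particular, $V_4(P,Q;P,Q)=2F(P,Q)$ with

$$F(P,Q)=\sum_KG(K)^2\,G(P-K)\,G(Q-K).\tag{2.5}$$

Since $N$ multiplies the whole of (2.2), each loop of the pair field costs a factor $1/N$. For $P\neq0$,

$$\mathrm{Re}\,[\Gamma(P)-\Gamma(0)]=\frac{R^*p^2}{32\pi}+\frac12\sum_K|G(K)-G(K-P)|^2>0.\tag{2.6}$$

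Thus only static modes of long wavelength can become critical.

## 3. Basic approximation

### (a) Derivative expansion

For static fields we write $\Gamma=r+Ap^2+\dots$, where

$$r=-\frac1{8\pi a}-\frac{R^*\mu}{8\pi}-\Pi(0).\tag{3.1}$$

We also need $b=F(0,0)$ and $\chi=-\partial_\mu r$.

Let $s^2=-\mu-i\omega$ and $\rho=\mathrm{Re}\,s>0$. At fixed fermion frequency, the momentum integral in the static bubble is $\arctan(p/2\rho)/4\pi p$. Expanding in $p$ gives $A$. Differentiating the value at $p=0$, which is $1/[4\pi(s+s^*)]$, with respect to $\mu$ gives $\chi$. Differentiating it with respect to $s^2$ and $s^{*2}$ gives $b$. The results are

$$A=\frac{R^*}{32\pi}+\frac{T}{48\pi}\sum_{l\ge0}\frac1{\rho_l^3},\qquad \chi=\frac{R^*}{8\pi}+\frac T{8\pi}\sum_{l\ge0}\frac1{E_l\rho_l},\qquad b=\frac T{32\pi}\sum_{l\ge0}\frac1{E_l\rho_l^3},\tag{3.2}$$

with $E_l^2=\mu^2+(2l+1)^2\pi^2T^2$ and $\rho_l^2=(E_l-\mu)/2$. All three are positive.

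At $N=\infty$ the transition lies at $r=0$. The density there is $n=Nn_0$, where $n_0(\mu,T)$ is that of a free two-component gas.

### (b) Vacuum limit

When the fugacity $z=e^{\mu/T}$ tends to zero,

$$\Gamma(P)=\frac{s_P+R^*s_P^2-1/a}{8\pi},\qquad s_P^2=\frac{p^2}4-\mu-\frac{i\Omega}2.\tag{3.3}$$

The dimer has binding energy $2\kappa^2$, where $\kappa+R^*\kappa^2=1/a$. Near its pole, $\Gamma\simeq Z(p^2/2-i\Omega-\mu_B)$ with
$$\mu_B=2(\mu+\kappa^2),\qquad Z=\frac{1+2\kappa R^*}{32\pi\kappa}.$$
At $\mu_B=0$ this gives $A=Z/2$ and $\chi=2Z$.

The frequency integral in (2.5) yields

$$F(P,Q)=\int\frac{d^3l}{(2\pi)^3}\Big(\frac1{X_P^2X_Q}+\frac1{X_PX_Q^2}\Big),\qquad X_P=2\big(\vec l-\vec p/2\big)^2+2s_P^2.\tag{3.4}$$

On shell, $s_P=s_Q=\kappa$. With $k=|\vec p-\vec q|/2$ we then have
$$F=-\frac18\,\partial_{\kappa^2}\frac{\arctan(k/2\kappa)}{4\pi k}=\frac1{32\pi\kappa(4\kappa^2+k^2)}.$$
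The forward dimer-dimer amplitude is therefore

$$g_B(k)=\frac F{NZ^2}=\frac{4\pi a_B}{1+k^2/4\kappa^2},\qquad a_B=\frac2{N\kappa(1+2\kappa R^*)^2}.\tag{3.5}$$

For $N=1$, $a_B$ is the known Born value (Sá de Melo *et al.* 1993; see also Levinsen & Petrov 2011). Each further pair line carries a factor $1/NZ$, so the corrections are of relative order $\theta=1/[N(1+2\kappa R^*)]$.

## 4. Critical fluctuations

### (a) Reduction to three dimensions

The fermions and the non-static pair modes have nonzero Matsubara frequencies and cause no infrared problem. For the remaining modes we put $\Delta=\sqrt{T/2NA}\,(\varphi_1+i\varphi_2)$. Their action is

$$S_3=\int d^dx\Big\{\frac12(\nabla\varphi)^2+\frac{r_3}2\varphi^2+\frac u{4!}(\varphi^2)^2\Big\},\qquad u=\frac{3bT}{NA^2},\tag{4.1}$$

up to relative corrections $O(1/N)$ in $u$.

Perturbation theory fails for $p\lesssim u$, but (4.1) has been simulated. We use the following results as stated in Eqs. (2.5) and (3.1) of Arnold *et al.* (2001), based on the simulations of Arnold & Moore (2001). The bare and $\overline{\rm MS}$ masses are related by
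$$r_3=r_{\overline{\rm MS}}(\bar M)+\frac{u^2}{144\pi^2\epsilon}.$$
At the critical point,

$$r_{\overline{\rm MS}}(\bar M=u/3)=\mathcal R\,u^2,\qquad\langle\varphi^2\rangle=\mathcal K\,u,\tag{4.2}$$

with $\mathcal R=0.001920(2)$ and $\mathcal K=-0.001198(17)$.

The leading operators omitted from (4.1) are $(\nabla^2\varphi)^2$, $\varphi^2(\nabla\varphi)^2$ and $\varphi^6$. Their coefficients scale as $N^0$, $N^{-1}$ and $N^{-2}$. Since the only infrared scale is $u\propto1/N$, they change (4.2) by relative order $N^{-2}$, up to logarithms.

To match the two theories, we treat $r$ as an insertion and use the massless propagator
$$D(P)=\frac1{\Gamma(P)-r},$$
which does not depend on $a$. With dimensional regularization in the infrared, every loop of (4.1) is scaleless and vanishes. The parameters of (4.1) therefore equal the corresponding perturbative quantities of (2.2). We call these quantities *hard*.

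### (b) Critical condition

The one-loop self-energy, normalized like $\Gamma$, is $\sigma_1(P)/N$ with

$$\sigma_1(P)=2\sum_QF(P,Q)D(Q).\tag{4.3}$$

By (4.2), $r_3$ is of second order at the transition. Hence $r=-\sigma_1(0)/N$ to first order.

There are three two-loop contributions at $P=0$. They are the insertion of $r+\sigma_1/N$ into (4.3), the sunset diagram, and the double contraction of $V_6$. Their sum is $\sigma_2/N^2$, where

$$\begin{aligned}\sigma_2={}&-2\sum_QF(0,Q)D(Q)^2\,[\sigma_1(Q)-\sigma_1(0)]\\&-\frac12\sum_{P,Q}V_4(0,P+Q;P,Q)\,V_4(P,Q;0,P+Q)\,D(P)D(Q)D(P+Q)\\&+\frac12\sum_{P,Q}V_6(0,P,Q;0,P,Q)\,D(P)D(Q).\end{aligned}\tag{4.4}$$

The vertices are analytic in static momenta, and a soft static line gives the convergent integral $\int d^3q/q^2$. In the first term, the bracket is $O(q^2)$ and compensates the second propagator. The only infrared divergence is thus in the sunset, when all three lines are static and soft. There the integrand tends to $-2b^2T^2/[A^3p^2q^2(\vec p+\vec q)^2]$.

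To isolate this divergence, choose any $m>0$ and set
$$J=\frac1{p^2q^2(\vec p+\vec q)^2}-\frac1{(p^2+m^2)(q^2+m^2)[(\vec p+\vec q)^2+m^2]}.$$
Then

$$\hat\sigma_2(m)=\sigma_2+\frac{2b^2T^2}{A^3}\int_{\vec p,\vec q}J\tag{4.5}$$

is finite and can be evaluated in $d=3$ with the integrands combined.

The first term of $J$ is scaleless. The second is the standard sunset integral (Farakos *et al.* 1994), so
$$\int_{\vec p,\vec q}J=-\frac1{16\pi^2}\Big[\frac1{2\epsilon}+\ln\frac{\bar M}{3m}+\frac12\Big].$$
Using $b^2T^2/N^2A^3=Au^2/9$, the matching condition becomes

$$Ar_3=r+\frac{\sigma_1(0)}N+\frac{\hat\sigma_2(m)}{N^2}+\frac{Au^2}{72\pi^2}\Big[\frac1{2\epsilon}+\ln\frac{\bar M}{3m}+\frac12\Big].\tag{4.6}$$

The pole is exactly the one required by (4.1), which checks the combinatorial factor. Corrections to $A$ on the left multiply a second-order quantity, so they enter only at third order.

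We now set $\bar M=u/3$ and use (4.2) and (3.1). This gives the first equation of the transition line:

$$\boxed{\begin{aligned}\frac1a&=-R^*\mu-8\pi\,[\Pi(0)+r_c],\\ r_c&=-\frac{\sigma_1(0)}N-\frac{\hat\sigma_2(m)}{N^2}+Au^2\Big[\mathcal R+\frac{\ln(9m/u)-\frac12}{72\pi^2}\Big]+O\Big(\frac{\ln N}{N^3}\Big).\end{aligned}}\tag{4.7}$$

The dependence on $m$ cancels between the two second-order terms. Because $u\propto1/N$, $r_c$ contains the non-analytic term $Au^2\ln N/72\pi^2$.

### (c) Density at the transition

The pressure is the sum of a hard part and the contribution of (4.1). With $D_r=(D^{-1}+r)^{-1}$, the hard part is

$$p_{\rm hard}=Np_0+\sum_P\ln D_r(P)-\frac1N\sum_{P,Q}F(P,Q)D_r(P)D_r(Q)+O(N^{-2}),\tag{4.8}$$

where $p_0$ is the free-fermion pressure. We differentiate with respect to $\mu$ at fixed $a$ and $T$, denoting this derivative by a prime. We then expand in $r$ and insert (4.7). The coefficients that appear are

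$$\begin{aligned}n_1&=-\sum_P\Gamma'(P)D(P),\qquad W=\sum_P\Gamma'(P)D(P)^2,\\ n_2&=\sum_P\Gamma'(P)D(P)^2\,[\sigma_1(P)-\sigma_1(0)]-\sum_{P,Q}F'(P,Q)D(P)D(Q).\end{aligned}\tag{4.9}$$

The integrals $n_1$ and $n_2$ converge in the infrared. In $W$, the regularization subtracts the scaleless static term $T\Gamma'(0)/A^2p^4$.

The soft modes add $-\frac T2\langle\varphi^2\rangle\,r_3'$ to the density, with $r_3'=-\chi/A+O(1/N)$. Terms from differentiating $u$ or the field normalization are $O(u^3)$. The second equation of the transition line is therefore

$$\boxed{\,n=Nn_0+n_1+\frac{n_2}N+\frac{\chi T}{2A}\,\mathcal Ku+W\,\frac{Au^2\ln N}{72\pi^2}+O(N^{-2}).}\tag{4.10}$$

The hard term of order $N^{-2}$ brings no further logarithm. Its only diagram with a multi-loop infrared singularity has four lines joining two $V_4$ vertices, one line being doubled by $\partial_\mu$. When all lines are soft, its degree of divergence is $9-10=-1$. Expanding in the momenta changes this degree by even integers, so it is never zero.

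The right-hand sides of (4.7) and (4.10) depend only on $\mu$, $T$ and $R^*$. They give the phase boundary in parametric form, with no self-consistency problem to solve. For $R^*=0$ the single parameter is $\mu/T$.

It is essential not to re-expand (4.10) about $Nn_0$. On the BEC side $n_0$ is exponentially small while $n_1$ is not. This is why the conventional first-order expansion fails there.

## 5. Particle-hole fluctuations and the two limits

### (a) BCS side

Let $R^*=0$ and $\mu\gg T$. Then $\Pi(0)=\nu L$, where
$$\nu=\frac{\sqrt\mu}{4\pi^2},\qquad L=\ln\frac{8e^{\gamma_E-2}\mu}{\pi T}.$$
Pair energies of order $T$ contribute only powers of $T/\mu$. For generic $P$ we have $D(P)=g\,[1+O(1/L)]$ with $g=1/\nu L$.

Consider a self-energy diagram with $j$ pair lines. It carries a factor $L^{-j}$, and it gains one power of $L$ for each cut through two fermion lines of zero total momentum. Successive cuts are separated by at least two pair lines, since the diagram would otherwise be reducible. Its contribution to $r_c/\nu$, which is the shift of $\ln T_c$, is thus at most of order $L^{\lfloor j/2\rfloor+1-j}$. Only $j=1$ and the crossed diagram with $j=2$ survive as $L\to\infty$.

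For $j=1$, the identity $\sum_KG(K)=-n_0/2$ gives
$$\sigma_1(0)=-\tfrac12gn_0\,\partial_\mu\Pi(0),\qquad n_1=\tfrac12gn_0\,\partial_\mu n_0.$$
Both describe the Hartree shift $\mu\to\mu+gn_0/2N$, which drops out at fixed density.

The crossed diagram is one of the six distinct contractions of $V_6$ in (4.4). It equals

$$-g^2\sum_{K,K'}|G(K)|^2|G(K')|^2\sum_{K''}G(K'')\,G(K''+K+K')\;\longrightarrow\;\frac\nu3\ln(4e).\tag{5.1}$$

The two outer sums put $K$ and $K'$ on the Fermi surface and cancel $g^2$. What remains is the Fermi-surface average of the Lindhard function computed by Gorkov & Melik-Barkhudarov (1961). Hence

$$\frac{T_c}{T_F}=\frac{8e^{\gamma_E-2}}\pi\,(4e)^{-1/(3N^2)}\,e^{\pi/(2k_Fa)}\,\big[1+O(k_Fa/N)\big].\tag{5.2}$$

Screening therefore first appears at second order in $1/N$. At $N=1$, Eq. (5.2) is the exact weak-coupling result. The roles of these two diagrams at $N=1$ were identified by Pisani *et al.* (2018).

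### (b) BEC side

Let $x=-\mu/T\gg1$, and let $\lambda=\sqrt{2\pi/T}$ be the thermal wavelength of a dimer. The first two terms of (4.10) are
$$Nn_0=2^{-1/2}Ne^{-x}\lambda^{-3},\qquad n_1=2\zeta(3/2)\,\lambda^{-3}.$$
The second alone defines the ideal-gas temperature $T_{\rm BEC}=0.218\,N^{2/3}T_F$.

For the soft term, Section 3(b) gives $u=48\pi a_BT$ and $\chi/2A=2$. This changes the density by the relative amount $192\pi^3\mathcal K\,a_B/[\zeta(3/2)\lambda]$.

To find $n_2$, note that the singularities of (3.4) and the cut of $D$ lie above the energy $2|\mu|$. They carry Bose weights $O(z^2)$, so only the dimer poles remain. The last term of (4.8) becomes $-\int_{\vec p,\vec q}f_pf_q\,g_B(k)$, where $f$ is the Bose function.

This is the Hartree-Fock pressure of a Bose gas, with self-energy $\Sigma_B(p)=2\int_{\vec q}f_q\,g_B(k)$. Let $n_B=\zeta(3/2)\lambda^{-3}$. Expanding (3.5) gives
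$$\Sigma_B(p)-\Sigma_B(0)=-\frac{\pi a_Bn_B}{\kappa^2}\,\frac{p^2}2\,[1+O(1/x)].$$
The inverse dimer mass, and with it $T_c$, is thus reduced by the fraction $\pi a_Bn_B/\kappa^2=\zeta(3/2)\,a_B/(2x\lambda)$.

We collect these terms using $\delta T_c/T_c=-\frac23\,\delta n/n$. For $Ne^{-x}\ll1$,

$$\frac{T_c}{T_{\rm BEC}}-1=\frac{a_B}\lambda\Big[\gamma_1-\frac{\zeta(3/2)}{2x}+O(x^{-2})\Big]-\gamma_2\,Ne^{-x},\tag{5.3}$$

where
$$\gamma_1=-\frac{128\pi^3\mathcal K}{\zeta(3/2)}=1.82(3),\qquad\gamma_2=\frac1{3\sqrt2\,\zeta(3/2)}=0.0902.$$
Both terms of (5.3) have relative corrections of order $\theta\ln\theta$ and $Ne^{-x}$. The $\gamma_1$ term is the known linear shift $1.32\,a_Bn_B^{1/3}$.

The logarithm provides a further check. Equation (3.13) of Arnold *et al.* (2001) gives $W=-2\zeta(1/2)/(ZT\lambda^3)$. The logarithmic term in (4.10) then shifts $T_c$ by the fraction
$$\frac{64\pi\,\zeta(1/2)}{3\,\zeta(3/2)}\,\frac{a_B^2}{\lambda^2}\,\ln N.$$
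Since $\ln(a_Bn_B^{1/3})=-\ln N+\dots$, this is exactly their term $19.75\,a_B^2n_B^{2/3}\ln(a_Bn_B^{1/3})$.

### (c) Accuracy along the crossover

For a broad resonance, the omitted terms can now be estimated in each region.

- **Bounded $\mu/T$.** All coefficients are of order one, and the relative error of $T_c$ is $O(N^{-3}\ln N)$.
- **$\mu/T\to+\infty$.** The omitted self-energy diagrams have $j\ge3$. By Section 5(a), their effect is suppressed by a further factor $k_F|a|$. The omitted density terms are of relative order $N^{-3}L^{-3}$ and shift $\ln T_c$ by only $N^{-3}L^{-2}$.
- **$\mu/T\to-\infty$.** Each further loop costs a factor $1/N$, $a_B/\lambda$ or $z/N$, all of which are uniformly $O(1/N)$. The error in $n$ is then $O(N^{-2}T^{3/2})$, while $n$ itself is of order $(1+Nz)T^{3/2}$. The error in $\mu/T$ is $O(N^{-3}\ln N)$, and it changes $\ln T_c$ by at most the same order.

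Together these give

$$\frac{\delta T_c}{T_c}=O\Big(\frac{\ln N}{N^3}\Big)+O\Big(\frac1{N^2(1+Nz)}\Big),\tag{5.4}$$

uniformly in $1/(k_Fa)$.

The equations are also controlled for the physical gas, $N=1$, when the resonance is narrow. Take $k_FR^*\gg1$ and a coupling at which $T_c$ is of order $T_F$. Each pair line then carries a factor $1/(k_FR^*)$, whereas $\Gamma'D$ is of order one.

Every omitted hard diagram has at least three pair lines. The soft term is of second order and has relative corrections of first order. Equations (4.7) and (4.10) therefore determine $T_c$ with relative error $O[(k_FR^*)^{-3}]$. The Nozières–Schmitt-Rink approximation omits $\sigma_1$, $n_2$ and the soft term, so its error is already of second order.

## 6. Results

### (a) Transition temperature at fixed coupling

At fixed $k_Fa$, we expand about the mean-field temperature $T_0$:
$$\frac{T_c}{T_0}=1+\frac{t_1}N+\frac{t_L\ln N+t_2}{N^2}+O\Big(\frac{\ln N}{N^3}\Big).$$
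The coefficients $t_1$ and $t_2$ follow by solving (4.7) and (4.10) order by order.

The logarithm in (4.10) is of relative order $N^{-3}\ln N$ here, so only (4.7) contributes to $t_L$. Linearizing at fixed $n_0$ gives

$$t_L=\frac{b^2\,T}{8\pi^2A^3}\Big[\partial_Tr+\chi\,\frac{\partial_Tn_0}{\partial_\mu n_0}\Big]^{-1},\tag{6.1}$$

evaluated on the mean-field line. With (3.2), this is explicit for every scattering length and width.

At unitarity for a broad resonance, $\mu/T_0=1.5045$ and $T_F/T_0=2.014$. Table 1 lists the sums in (3.2). The remainders come from the Euler–Maclaurin formula, whose integrals are elementary in the variable $\rho$.

*Table 1. Matsubara sums at unitarity, in units with $T=1$.*

| summand | $l=0$ | $l=1$ | $l=2$ | $l=3$ | remainder | total |
|---|---|---|---|---|---|---|
| $1/\rho^3$ | 1.01613 | 0.12408 | 0.05244 | 0.03039 | 0.18471 | 1.40775 |
| $1/E\rho$ | 0.28862 | 0.05226 | 0.02372 | 0.01416 | 0.09048 | 0.46924 |
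| $1/E\rho^3$ | 0.29172 | 0.01300 | 0.00332 | 0.00138 | 0.00249 | 0.31191 |

The totals satisfy the identity implied by $E=2\rho^2+\mu$. In the same units they give
$$A=9.335\times10^{-3},\qquad\chi=1.867\times10^{-2},\qquad b=3.103\times10^{-3},\qquad u=106.8/N.$$
The value of $\chi$ agrees with Eq. (3.44) of Veillette *et al.* (2007).

By scale invariance, the bracket in (6.1) equals $3\chi n_0/(2T\partial_\mu n_0)$. Their Eq. (3.42) gives $\partial_\mu n_0=1.172\,n_0/T_F$, so the bracket is $0.04813$ and $t_L=3.11$. Including the first-order coefficient of Nikolić & Sachdev (2007), we obtain

$$\boxed{\frac{T_F}{T_c}=2.014+\frac{5.317}N-6.27\,\frac{\ln N}{N^2}+\frac C{N^2}+O\Big(\frac{\ln N}{N^3}\Big).}\tag{6.2}$$

The logarithmic term in $\mu_c/T_c$ is $-8.03\,(\ln N)/N^2$. The remainder $O(N^{-2})$ attached to the first-order result by Veillette *et al.* (2007) must therefore be corrected.

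The constant $C$ is fixed by (4.7) and (4.10). It contains both lattice constants, and the $\mathcal K$ term contributes $-1.78(3)$ to it. We have not evaluated the integrals $\hat\sigma_2$ and $n_2$ at unitarity.

In the BCS limit, $b=7\zeta(3)\nu/8\pi^2T^2$, $A=2\mu b/3$, and the bracket in (6.1) is $\nu/T$. Thus
$$t_L=\frac{54\pi^4}{7\zeta(3)}\Big(\frac{T_0}{T_F}\Big)^4.$$
Critical fluctuations are negligible there, consistent with the narrow critical region found by Debelhoir & Dupuis (2016).

### (b) Maximum of the phase boundary

Equation (5.3) describes a competition. Critical fluctuations raise $T_c$ by a power of $1/x$, while dissociation lowers it by a term that decays exponentially. For smaller $x$ the dissociation term dominates and $T_c<T_{\rm BEC}$. The stationary point $x_*$ of (5.3) is therefore the maximum of the whole curve.

**Broad resonance, large $N$.** Here $a_B/\lambda=\sqrt{2/\pi x}\,/N$. With $\alpha=\gamma_1\sqrt{2/\pi}=1.45$, stationarity requires
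$$e^{x_*}=\frac{2\gamma_2}\alpha\,N^2x_*^{3/2}\,[1+O(1/x_*)].$$
Its solution is $x_*=2\ln N+\frac32\ln(2\ln N)-2.09+o(1)$. At this point the dissociation term is $1/(2x_*)$ times the leading term. Using $\kappa^2=x_*T_{\rm BEC}$, we find

$$\Big(\frac1{k_Fa}\Big)_{\max}\simeq0.467\,N^{1/3}\sqrt{x_*},\qquad\frac{T_{c,\max}}{T_{\rm BEC}}-1=\frac{1.45}{N\sqrt{x_*}}\Big[1-\frac{1.22}{x_*}+O(x_*^{-2})\Big].\tag{6.3}$$

The maximum moves to infinite $1/(k_Fa)$ as $N\to\infty$. No finite order of the expansion at fixed coupling can locate it.

**Narrow resonance, $N=1$.** Now $a_B/\lambda=\sqrt{2/\pi}\,/(4R^{*2}Tx^{3/2})$. The same steps give
$$e^{x_*}=0.036\,(k_FR^*)^2\,x_*^{5/2}\,[1+O(1/x_*)].$$
The maximum lies at the binding energy $2x_*T_{\rm BEC}$, and

$$\frac{T_{c,\max}}{T_{\rm BEC}}-1=\frac{1.67}{(k_FR^*)^2\,x_*^{3/2}}\Big[1-\frac{2.22}{x_*}+O(x_*^{-2})\Big].\tag{6.4}$$

Gurarie & Radzihovsky (2007) argued for the existence of this maximum, and Eq. (6.4) gives its size. The heights in (6.3) and (6.4) inherit the 1.4% uncertainty of $\mathcal K$.

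Table 2 compares these results with the earlier first-order calculations.

*Table 2. The $1/N$ expansion of the transition line for a broad resonance.*

| | first order (2007–2008) | Eqs. (4.7) and (4.10) |
|---|---|---|
| relative error at fixed coupling | $N^{-2}\ln N$ | $N^{-3}\ln N$ |
| error uniform in the coupling | not controlled | $N^{-2}$ |
| particle-hole screening | absent | Eq. (5.2) |
| BEC limit and linear shift | absent | Eq. (5.3) |
| maximum of $T_c$ | absent | Eq. (6.3) |

## 7. Discussion and Outlook

Equations (4.7) and (4.10) describe the complete transition line of the BCS-BEC crossover with a uniform error estimate. They contain particle-hole screening, pair dissociation and the non-perturbative physics of the O(2) critical point. They reproduce the Gorkov–Melik-Barkhudarov factor and the linear and logarithmic shifts of the Bose gas, which we used as checks. To our knowledge, the second-order equations themselves, the logarithm (6.1)–(6.2), and the maxima (6.3)–(6.4) are new.

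Two limitations should be stated plainly. First, the constant $C$ in (6.2) is known here only in terms of loop integrals. Second, the physical gas at a broad resonance has no small parameter near unitarity. We therefore claim no improved number for $T_c/T_F$ at $N=1$ and $R^*=0$, where simulation and experiment remain the best sources. In that case the equations also contain the Born value $a_B=2a$ in place of the exact $0.60\,a$ (Petrov *et al.* 2004). For $N=1$, the expansion is controlled on the BCS side and for narrow resonances.

The natural next step is a numerical evaluation of $\hat\sigma_2$ and $n_2$. This would give $C$, together with the second-order phase boundary of a narrow resonance. The results also offer exact tests for non-perturbative truncations. A functional renormalization group calculation with $N$ flavours can be checked against (6.2) directly at unitarity, and against (6.3) at the maximum.
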